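\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Spec}{Sp}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\G}{{\Gamma}}
\newcommand{\Om}{{\Omega}}
\newcommand{\e}{{\epsilon}}
\newcommand{\w}{{\omega}}

\begin{document}

\title[Pure infiniteness for $n$-filling actions]
{An elementary proof of pure infiniteness for $n$-filling actions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $A$ be a separable unital $C^*$-algebra with no nonzero finite dimensional corner. Jolissaint and Robertson proved that the reduced crossed product of $A$ by a properly outer $n$-filling action is simple and purely infinite. We give a short proof which starts from the definition of proper outerness and does not use the Olesen--Pedersen lemma. The point is that every nonzero positive element of the crossed product dominates a self-adjoint element of $A$ with nonzero positive part.
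\end{abstract}

\maketitle

\section*{Introduction}

Let $\alpha$ be an action of a discrete group $\G$ on a separable unital $C^*$-algebra $A$, and let $B=A\rtimes_{\alpha,r}\G$. Write $u_g$ for the canonical unitaries of $B$, so that $u_gyu_g^*=\alpha_g(y)$ for $y\in A$, and write $E:B\to A$ for the canonical faithful conditional expectation.

\begin{definition}[\cite{jr}]
Fix an integer $n\ge2$. The action is {\em $n$-filling} if, given $\e>0$, any $n$ positive elements $b_1,\dots,b_n\in A$ of norm one have translates satisfying $\alpha_{g_1}(b_1)+\dots+\alpha_{g_n}(b_n)\ge1-\e$.
\end{definition}

Building on \cite{ls}, Jolissaint and Robertson used this property to show that $B$ is simple and purely infinite under the hypotheses of Theorem \ref{main} below. The hard step in their proof is quoted from Olesen and Pedersen \cite[Lemma 7.1]{op}: a positive element $a\in B$ can be compressed until it is close in norm to an element of $A$ of norm nearly $\|E(a)\|$. That lemma rests on \cite[Theorem 6.6]{op}, an equivalence of eleven conditions which draws on derivations and the spectral theory of automorphisms; see \cite[Section 2]{km1} for an account. The result of \cite{jr} has since been generalized in \cite{ks,kwsz}, and its estimates can be shortened by Cuntz comparison, as in \cite[Lemma 3.2]{rs} and \cite[Section 2]{km3}. These treatments either take the compression property from \cite{op} or assume a form of it, called aperiodicity.

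The present article replaces norm approximation by an inequality: for each nonzero $a\in B^+$ there is a self-adjoint $h\in A$ with
\begin{equation}\label{minorant}
h\le a,\qquad h_+\ne0 .
\end{equation}
This simplifies both halves of the argument. An inequality survives conjugation by any element, so the $n$-filling property can be applied with no error terms. And if the inequality cannot be achieved, the Hahn--Banach theorem supplies states from which one can write down a unitary violating proper outerness. Beyond basic $C^*$-algebra theory, the only result needed is the Toeplitz--Hausdorff theorem, which says that the numerical range of a Hilbert space operator is convex.

Several of the devices are borrowed. The element $c$ in the proof of Theorem \ref{main} comes from \cite{ls,jr}. Fixing the phase of an implementing unitary by convexity of the numerical range is an idea of Kishimoto \cite[Lemma 1.1]{ki}, and compressing $u_g$ to an intertwiner follows \cite{as}. For the relation between state extensions and compressions, see \cite{an,km2}. Lemma \ref{inner} contains short proofs of a lemma of Brown \cite[Lemma 2.3]{br} and of an observation of Berberian \cite{be} on polar decompositions. The contribution here is the use of \eqref{minorant} and its direct derivation from proper outerness.

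\section{Purely infinite crossed products from lower bounds}

\begin{definition}[\cite{el}]
An automorphism $\theta$ of $A$ is {\em properly outer} if $\|\theta|_I-\Ad v\|=2$ whenever $I$ is a nonzero closed ideal with $\theta(I)=I$ and $v$ is a unitary in the multiplier algebra $M(I)$. The action $\alpha$ is properly outer if each $\alpha_g$ with $g\ne e$ is.
\end{definition}

We prove \cite[Theorem 1.2]{jr} under its original hypotheses.

\begin{theorem}\label{main}
Let $A$ be a separable unital $C^*$-algebra such that $pAp$ is infinite dimensional for each nonzero projection $p\in A$. If $\alpha$ is a properly outer $n$-filling action of a discrete group $\G$ on $A$, then $B=A\rtimes_{\alpha,r}\G$ is simple and purely infinite.
\end{theorem}

\begin{proof}
As $B\ne\CC$, the assertion is that $1\in BxB$ for every nonzero $x\in B$, where $BxB$ denotes the set of single products $yxz$. Put $a=x^*x$. It suffices to find $c\in B$ with $c^*ac$ invertible.

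Choose $0<\e<\|E(a)\|$ and a finite sum $\sum_{g\ne e}b_gu_g$, with $b_g\in A$, within $\e$ of $a-E(a)$. Writing $\re y=(y+y^*)/2$, we have
$$a\ge (E(a)-\e)+\sum_{g\ne e}\re(b_gu_g),\qquad (E(a)-\e)_+\ne0 .$$
Lemma \ref{absorb} below says that adding a term $\re(b_gu_g)$ preserves the property of dominating a self-adjoint element of $A$ with nonzero positive part. Applying it once for each term gives $h=h^*\in A$ with $h\le a$ and $h_+\ne0$.

Let $C\cong C(X)$ be a maximal abelian $*$-subalgebra of $A$ containing $h$. Then $X$ has no isolated point. For if $p$ were the characteristic function of such a point, then $Cp=\CC p$, so $pAp$ would commute with $C$, and maximality would give $pAp=pCp=\CC p$. The nonempty open set $\{h>0\}\subset X$ is therefore infinite, and so supports nonzero functions $f_1,\dots,f_n\in C^+$ with $f_if_j=0$ for $i\ne j$. Scale them so that the positive elements $f_jhf_j$ have norm one. Choose $g_j\in\G$ with $\sum_j\alpha_{g_j}(f_jhf_j)\ge1/2$, and put $c=\sum_jf_ju_{g_j}^*$. Then
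\[
c^*ac\ \ge\ c^*hc\ =\ \sum_{j=1}^n\alpha_{g_j}(f_jhf_j)\ \ge\ 1/2 .\qedhere
\]
\end{proof}

To prove Lemma \ref{absorb} we need a way of recognizing that an automorphism is not properly outer. Separability is used only here.

\begin{lemma}\label{inner}
Let $\theta$ be an automorphism of a separable unital $C^*$-algebra $A$, let $b\in A$ and let $0\ne d\in A^+$. Suppose that each irreducible representation $(\pi,H)$ of $A$ with $\pi(d)\ne0$ admits a unitary $U$ on $H$ such that
\begin{equation}\label{cov}
\pi\circ\theta=\Ad U\circ\pi,\qquad
\re\langle\pi(b)U\xi,\xi\rangle\ge\|\xi\|^2\quad(\xi\in\pi(d)H).
\end{equation}
Then $\theta$ is not properly outer.
\end{lemma}

\begin{proof}
Let $I$ be the closed ideal generated by $d$. Since $\theta$ fixes the classes of the irreducible representations which do not vanish on $I$, it permutes the remaining classes. Their kernels intersect in $I$, so $\theta(I)=I$. Taking a direct sum over the former classes, we obtain a single pair $\pi,U$ satisfying \eqref{cov}, with $\pi$ faithful and nondegenerate on $I$. Extend $\pi|_I$ to a faithful representation of $M(I)$.

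There are elements $x_l\in dA$ with $\sum_lx_l^*x_l=1$ strictly in $M(I)$. To see this, rescale the terms of a dense sequence in $dA$ to get $y_i$ with $\sum_i\|y_i\|^2\le1$, and put $s=\sum_iy_i^*y_i$ and $r=(1-s)^{1/2}$. Then $\|y_ir^N\|^2\le\|s(1-s)^N\|\to0$. The sets $Ay_i$ span a dense subspace of $I$, so $r^N\to0$ strictly. Since
$$\sum_{j=0}^{N-1}\sum_i(y_ir^j)^*(y_ir^j)=1-r^{2N}$$
and the terms are positive, any enumeration $(x_l)$ of the $y_ir^j$ will do.

Now put
$$m=\sum_lx_l^*\,b\,\theta(x_l)\in M(I).$$
The series converges strictly. Indeed, for $y,z\in A$ and sums over any finite set of indices, the Cauchy--Schwarz inequality gives
$$\Big\|\sum y^*x_l^*b\,\theta(x_lz)\Big\|^2\le
\|b\|^2\Big\|\sum y^*x_l^*x_ly\Big\|\,\Big\|\sum z^*x_l^*x_lz\Big\|,$$
and we may take one of $y,z$ to be $1$ and the other in $I$. By \eqref{cov}, every vector $\xi$ satisfies
\begin{equation}\label{accretive}
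\re\langle\pi(m)U\xi,\xi\rangle
=\sum_l\re\langle\pi(b)U\pi(x_l)\xi,\pi(x_l)\xi\rangle\ge\|\xi\|^2 .
\end{equation}
Thus $\pi(m)U$ and its adjoint are bounded below, so $m$ is invertible. Write $m=qv$ in $M(I)$, with $q$ positive and $v$ unitary.

Put $V=\pi(v)U$ and $t=1/\|q\|$. If $\lambda\in\Spec(V)$, choose unit vectors $\xi_j$ with $V\xi_j-\lambda\xi_j\to0$. By \eqref{accretive}, $\liminf_j\,(\re\lambda)\langle\pi(q)\xi_j,\xi_j\rangle\ge1$, so $\re\lambda\ge t$. As $V$ is unitary, it follows that $\|V-t\|^2\le1-t^2$. Hence, for $y\in I$,
$$\|\theta(y)-v^*yv\|=\|(V-t)\pi(y)-\pi(y)(V-t)\|\le2\sqrt{1-t^2}\,\|y\| .$$
Therefore $\|\theta|_I-\Ad v^*\|<2$.
\end{proof}

\begin{lemma}\label{absorb}
Let $A$ be separable and unital, and let $\alpha_g$ be properly outer. If $b,k\in A$, with $k=k^*$ and $k_+\ne0$, then there is $h=h^*\in A$ with $h\le k+\re(bu_g)$ and $h_+\ne0$.
\end{lemma}

\begin{proof}
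Multiplying $k$ and $b$ by a positive number, we may assume that $d=(k-1)_+\ne0$. Put $w=k+\re(bu_g)$, and suppose that every self-adjoint $h\in A$ with $h\le w$ satisfies $h\le0$. We obtain a contradiction by verifying \eqref{cov} for $\theta=\alpha_g$.

Let $(\pi,H)$ be irreducible with $\pi(d)\ne0$, let $\xi\in\overline{\pi(d)H}$ be a unit vector, and let $\varphi=\langle\pi(\cdot)\xi,\xi\rangle$. Then $\varphi(k)\ge1$, since $dkd\ge d^2$. On the self-adjoint part of $B$ consider the sublinear functional
$$\nu(y)=\inf\{\varphi(h)\,;\,h=h^*\in A,\ h\ge y\}.$$
Our supposition gives $\nu(-w)\ge0$. By the Hahn--Banach theorem there is a real linear functional $\psi\le\nu$ with $\psi(-w)=\nu(-w)$. Since $\nu(y)\le0$ for $y\le0$, and $\nu(y)=\varphi(y)$ for $y\in A$, it defines a state $\psi$ of $B$ extending $\varphi$. From $\psi(w)\le0$ and $\psi(k)\ge1$ we get $|\psi(bu_g)|\ge1$.

Let $\rho$ be the GNS representation of $\psi$. We may identify its cyclic vector with $\xi$, and the representation of $A$ on $\overline{\rho(A)\xi}$ with $(\pi,H)$. The projection onto $H$ commutes with $\rho(A)$, so the compression $T$ of $\rho(u_g)$ to $H$ is a contraction satisfying
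$$T\pi(y)=\pi(\alpha_g(y))T\quad(y\in A),\qquad
|\langle\pi(b)T\xi,\xi\rangle|=|\psi(bu_g)|\ge1 .$$
In particular $T\ne0$. By Schur's lemma, the intertwiners from $\pi$ to $\pi\circ\alpha_g$ are the scalar multiples of one unitary $U$, which we fix independently of $\xi$. As $\|T\|\le1$, we conclude that
$$|\langle\pi(b)U\xi,\xi\rangle|\ge1
\quad\text{for every unit vector }\xi\in\overline{\pi(d)H}.$$
The numbers $\langle\pi(b)U\xi,\xi\rangle$ occurring here form the numerical range of a compression of $\pi(b)U$. This set is convex and misses the open unit disc, so it lies in a half-plane $\{z\,;\,\re(\mu z)\ge1\}$ with $|\mu|=1$. Thus $\mu U$ satisfies \eqref{cov}, and Lemma \ref{inner} contradicts the proper outerness of $\alpha_g$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{remark}
The two lemmas take the place of the result which \cite{jr} quotes from \cite{op}. A reader who grants that result can omit both. It provides $y\in A^+$ with $\delta=\|y(a-E(a))y\|<\|yE(a)y\|$, and then $h=yE(a)y-\delta$ satisfies $h\le yay$ and $h_+\ne0$. So the last paragraph of the proof of Theorem \ref{main} by itself replaces the two auxiliary lemmas and the perturbation estimates of \cite[Section 1]{jr}.
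\end{remark}

\section{An example}

For commutative $A$, which is the case in all the examples of \cite{jr}, the lower bound can be found by completing a square.

\begin{example}
Let $\G$ act topologically freely on a compact Hausdorff space $\Om$, and let $A=C(\Om)$. For $g\ne e$, the conclusion of Lemma \ref{absorb} holds with
$$h(\w)=k(\w)-\frac{f(\w)|b(\w)|^2}{2}-\frac1{2f(g\w)}$$
for a suitable strictly positive $f\in C(\Om)$.
\end{example}

\begin{proof}
For any strictly positive $f$, the element $z=f^{1/2}b^*+f^{-1/2}u_g$ satisfies $k+\re(bu_g)-h=z^*z/2\ge0$. By topological freeness there is a point $\w$ with $k(\w)>0$ and $g\w\ne\w$. If $f$ is small enough at $\w$ and large enough at $g\w$, then $h(\w)>0$.
\end{proof}

\begin{thebibliography}{KM3}

\bibitem[An]{an} J. Anderson, Extensions, restrictions, and representations of states on $C^*$-algebras, {\em Trans. Amer. Math. Soc.} {\bf 249} (1979), 303--329.

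\bibitem[AS]{as} R. J. Archbold and J. S. Spielberg, Topologically free actions and ideals in discrete $C^*$-dynamical systems, {\em Proc. Edinburgh Math. Soc.} {\bf 37} (1994), 119--124.

\bibitem[Be]{be} S. K. Berberian, The numerical range of a normal operator, {\em Duke Math. J.} {\bf 31} (1964), 479--483.

\bibitem[Br]{br} L. G. Brown, Stable isomorphism of hereditary subalgebras of $C^*$-algebras, {\em Pacific J. Math.} {\bf 71} (1977), 335--348.

\bibitem[El]{el} G. A. Elliott, Some simple $C^*$-algebras constructed as crossed products with discrete outer automorphism groups, {\em Publ. Res. Inst. Math. Sci.} {\bf 16} (1980), 299--311.

\bibitem[JR]{jr} P. Jolissaint and G. Robertson, Simple purely infinite $C^*$-algebras and $n$-filling actions, {\em J. Funct. Anal.} {\bf 175} (2000), 197--213; arXiv:math/0004052.

\bibitem[KS]{ks} E. Kirchberg and A. Sierakowski, Strong pure infiniteness of crossed products, arXiv:1312.5195.

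\bibitem[Ki]{ki} A. Kishimoto, Outer automorphisms and reduced crossed products of simple $C^*$-algebras, {\em Comm. Math. Phys.} {\bf 81} (1981), 429--435.

\bibitem[KM1]{km1} B. K. Kwa\'sniewski and R. Meyer, Aperiodicity, topological freeness and pure outerness: from group actions to Fell bundles, arXiv:1611.06954.

\bibitem[KM2]{km2} B. K. Kwa\'sniewski and R. Meyer, Aperiodicity: the almost extension property and uniqueness of pseudo-expectations, arXiv:2007.05409.

\bibitem[KM3]{km3} B. K. Kwa\'sniewski and R. Meyer, $C^*$-irreducible regular inclusions, Galois correspondence and aperiodicity, arXiv:2609.27518.

\bibitem[KSz]{kwsz} B. K. Kwa\'sniewski and W. Szyma\'nski, Pure infiniteness and ideal structure of $C^*$-algebras associated to Fell bundles, arXiv:1505.05202.

\bibitem[LS]{ls} M. Laca and J. Spielberg, Purely infinite $C^*$-algebras from boundary actions of discrete groups, {\em J. Reine Angew. Math.} {\bf 480} (1996), 125--139.

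\bibitem[OP]{op} D. Olesen and G. K. Pedersen, Applications of the Connes spectrum to $C^*$-dynamical systems, III, {\em J. Funct. Anal.} {\bf 45} (1982), 357--390.

\bibitem[RS]{rs} M. R{\o}rdam and A. Sierakowski, Purely infinite $C^*$-algebras arising from crossed products, {\em Ergodic Theory Dynam. Systems} {\bf 32} (2012), 273--293.

\end{thebibliography}

\end{document}
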